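\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainresult}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\KK}{\mathbb K}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fo}{\mathfrak o}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\ind}{\operatorname{ind}}
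\numberwithin{equation}{section}

\title[A zero-estimate proof for CM periods]{Irrationality Exponents of
Real CM Periods and Their Powers: A Short Proof by a Zero Estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
G.~V. and D.~V. Chudnovsky proved that the nonzero real periods of a CM
elliptic curve over $\Q$ have irrationality exponent two. We give a short
proof in which one auxiliary polynomial replaces their interpolation
determinant. The polynomial comes from the pigeonhole principle. Good
rational approximations would force it to vanish more strongly than a zero
estimate of Dyson type allows. That estimate is proved in full, by applying
one lemma on hyperplane sections twice. No interpolation theorem, blowup,
ampleness criterion or cohomology is used. With a single additive variable,
the same two propositions give $\mu(\omega^n)=O(n\log(2n))$ for every such
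period $\omega$, which includes the Chudnovskys' bound for the lemniscate
period.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main results}\label{sec:intro}

This paper gives new proofs of the two theorems of \cite{CC}.
Part~\ref{part:cm} determines the exponent of a real CM period.
Part~\ref{part:powers} applies the same tools to its powers, and is not
needed for the first result.

The irrationality exponent of a real irrational $\xi$ is
\[
 \mu(\xi)=\sup\{\nu>0:\ |\xi-p/q|<q^{-\nu}
 \text{ for infinitely many reduced fractions }p/q\}.
\]
We shall say that a real number $\xi$ \emph{admits the exponent} $\nu$ if
$|\xi-p/q|>q^{-\nu}$ for all $p\in\Z$ and all large integers $q$. Since
unreduced fractions are included, such a number is irrational. It satisfies
$2\le\mu(\xi)\le\nu$, the first inequality being Dirichlet's.

\begin{mainresult}[Exponent of a real CM period]\label{main:cm}
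Let $\omega$ be a nonzero real period of a nonzero invariant differential
$\eta$ on an elliptic curve $E$. Suppose that $E$ and $\eta$ are defined
over $\Q$ and that $E$ has complex multiplication over $\C$. Then $\omega$
admits every exponent $\nu>2$. Hence $\omega$ is irrational and
$\mu(\omega)=2$.
\end{mainresult}

This is \cite[Theorem~1]{CC}. Its proof ends in
Section~\ref{sec:conclusion}.

\begin{mainresult}[Powers of a real CM period]\label{main:powers}
For $\omega$ as in Theorem~\ref{main:cm}, there is a constant $C>0$ such
that, for every integer $n\ge1$, the number $\omega^n$ admits the exponent
$Cn\lceil\log(2n)\rceil$.
\end{mainresult}

The substitution $x=t^{-2}$ gives
\[
 \Omega=2\int_0^1\frac{\dd t}{\sqrt{1-t^4}}
       =\int_1^\infty\frac{\dd x}{\sqrt{x^3-x}},
\]
which is a real period of $\dd x/(2y)$ on the CM curve $y^2=x^3-x$. The
case $\omega=\Omega$ is \cite[Theorem~2]{CC}. Powers of periods of other CM
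curves are not treated there.

\subsection{A zero estimate in place of interpolation}

The proof in \cite{CC} follows OpenAI's proof that $\mu(\pi)=2$
\cite{openai}, as do the related papers \cite{lemniscate,LJZ,Yu}. It shows
that a map from polynomials to weighted jets is surjective, by way of a
curve inequality, a second curve inequality inside a fiber, a blowup, an
ampleness criterion and Serre vanishing. It then estimates a maximal minor
of this map from both sides. We make three changes.

\begin{enumerate}[leftmargin=2em]
\item The argument is run on one polynomial with integer coefficients. The
estimates for the minor become Cauchy's inequality and the fact that a
nonzero imaginary quadratic integer has modulus at least one.
\item What is then needed from geometry is injectivity of the jet map, with
room to lose a constant factor. We obtain it by examining a subvariety of
least dimension on which multiplicity exceeds degree. This replaces both
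curve inequalities and the whole passage from curves to jets.
\item The same lemma supplies the only local multiplicity bound that we use.
Periodicity replaces the study of primitives of the elliptic differential.
\end{enumerate}

The irrationality of $\omega$, taken from Siegel's theorem in \cite{CC}, is
here a consequence of the proof.

\subsection{Earlier work and proof dependencies}

Several ideas are retained from \cite{openai}: a simplex of monomials with
separated weights, the truncation of the logarithm, and the parameter range
$a^2<\theta<a$. Lemma~\ref{lem:constant} adapts the comparison of two normal
bases along a persistent component in \cite[Section~2]{openai}, which is in
the tradition of Philippon's zero estimates \cite{philippon} and Faltings'
product theorem \cite{faltings}. The two-dimensional CM grid and the entire
multiplier come from \cite{lemniscate,CC}. In Part~\ref{part:powers}, the
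norm of a single radical and the use of the total order to reduce
denominators come from \cite{CC}. Expanding in an algebraic parameter, so
as to avoid factorial denominators, is an older device of
G.~V. Chudnovsky \cite{contributions}.

Auxiliary functions that are small on a disk by the pigeonhole principle
were used by Waldschmidt \cite{waldschmidt}. Our zero estimate is modeled on
Dyson's lemma in several variables \cite{EV}, which Nakamaye approached
through the product theorem \cite{nakamaye}. The subvariety in
Lemma~\ref{lem:bezout} is an elementary analogue of the Seshadri exceptional
subvarieties used for multiplicity estimates in \cite{NR}.

No theorem from these works is assumed. Apart from textbook facts about
varieties and about the Weierstrass functions $\wp$ and $\sigma$, we use the
following three results.

\begin{enumerate}[label=(\Alph*),leftmargin=2.5em]
\item \emph{B\'ezout's theorem for a hyperplane}
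\cite[Theorem~I.7.7]{hartshorne}. If a hyperplane does not contain an
irreducible projective variety $V$ of positive dimension, it cuts out on $V$
a cycle of degree $\deg V$.
\item \emph{Additivity of multiplicity} \cite[Theorem~14.7]{matsumura}. Let
$\cO$ be a Noetherian local ring of dimension $k$, and let $\fa$ be primary
to its maximal ideal. For large $n$ the length of $\cO/\fa^n$ is a
polynomial in $n$, whose leading term is written $e(\fa;\cO)n^k/k!$. Then
$e(\fa;\cO)=\sum_{\mathfrak p}\operatorname{length}(\cO_{\mathfrak p})\,
e(\fa;\cO/\mathfrak p)$, summed over the primes with
$\dim\cO/\mathfrak p=k$.
\item \emph{A Chebyshev bound} \cite{hanson}. One has
$\lcm(1,\ldots,n)\le3^n\le e^{2n}$.
\end{enumerate}

\part{The exponent of a real CM period}\label{part:cm}

\section{Normalization and proof structure}\label{sec:setup}

\subsection{Reduction to an integral short equation}

If $\xi$ admits the exponent $\nu$, then any nonzero rational multiple of
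$\xi$ admits every larger exponent, because
$|a\xi/b-p/q|=|a/b|\,|\xi-bp/(aq)|$. The curve $E$ has a short Weierstrass
model with integer coefficients, on which $\eta$ is a rational multiple of
$\dd x/(2y)$. In both theorems we may therefore assume that
\[
 E:\ y^2=x^3+Ax+B,\qquad A,B\in\Z,\qquad
 \eta=\frac{\dd x}{2y},\qquad \omega>0.
\]
Let $\Lambda$ be the period lattice. We identify $E(\C)$ with $\C/\Lambda$
by $x=\wp(z)$ and $y=\wp'(z)/2$, so that $\eta=\dd z$. The origin is
denoted by $O$.

Complex multiplication means that
$\fo=\{\lambda\in\C:\lambda\Lambda\subseteq\Lambda\}$ is an order in an
imaginary quadratic field. Its nonzero elements have modulus at least one.
Since it is a lattice, there is $c_0>0$ such that
\begin{equation}\label{eq:grid}
 \#\Gamma_N\ge c_0N^2\quad(N\ge1),\qquad\text{where }
 \Gamma_N=\{\lambda\in\fo:|\lambda|\le N\}.
\end{equation}

We write $\N=\{0,1,\ldots\}$ and use multi-index notation. The coefficient
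of $z^su^\beta$ in a series $F$ is $[z^su^\beta]F$. For a polynomial $P$,
the sum of the moduli of its coefficients is $\|P\|$.

\subsection{Outline of the argument}

Let $r=(p_1/q_1,\ldots,p_m/q_m)$ consist of approximations to $\omega$ of
exponent $\nu>2$. For $\lambda\in\Gamma_N$, the point $(O,\lambda r)$ of
$E\times\C^m$ lies very near the analytic curve
$z\mapsto(z\bmod\Lambda,z,\ldots,z)$. Section~\ref{sec:small} produces a
polynomial that is small near a long piece of this curve. Only a fraction
$a^m$ of its transverse coefficients need to be controlled, where $a<1$ is
fixed. Its elliptic degree can therefore be reduced by the factor $a^m$,
and it then stays small at about $a^{-m}$ of our points.

Integrality forces vanishing to a weighted order $\theta$ at these points,
provided that $1+(\nu-1)\theta<\nu a$. The zero estimate of
Section~\ref{sec:zero} gives $\theta^m=O(ma^{2m})$. For $\nu>2$ we can take
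$\theta>a^2$, and a large $m$ gives a contradiction.

\section{The origin chart and its truncated logarithm}\label{sec:chart}

Put $t=-x/y$ and $v=-1/y$. As a function of $z$, the parameter $t$ is the
elliptic function
\[
 f(z)=-2\wp(z)/\wp'(z)=z+O(z^2).
\]
Let $\ell(t)$ be its inverse near zero, and let $\ell_{\le U}$ be the sum of
the terms of $\ell$ of degree at most $U$.

\begin{lemma}[Denominators of the logarithm]\label{lem:log}
One has $\ell(t)=\sum_{k\ge1}b_kt^k/k$ with all $b_k\in\Z$.
\end{lemma}

\begin{proof}
The cubic becomes $v=t^3+Atv^2+Bv^3$, and iteration gives
$v\in t^3\Z[[t]]$. Differentiating this equation yields
\[
 \dd z=\frac{\dd x}{2y}=\frac{t\,\dd v-v\,\dd t}{2v}
      =\frac{\dd t}{1-2Atv-3Bv^2}.
\]
Thus $\ell'\in\Z[[t]]$.
\end{proof}

Fix an integer $L\ge1$ and positive real numbers $S,d_1,\ldots,d_m$. A
polynomial $P\in\C[t,X_1,\ldots,X_m]$ has \emph{type} $(L;d)$ if each of its
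monomials $t^kX^\alpha$ satisfies
\[
 k\le L,\qquad \sum_{i=1}^m\frac{\alpha_i}{d_i}\le1.
\]
For $c\in\C^m$, its expansion at the center $(O,c)$ is
\[
 P_c(z,u)=P\bigl(f(z),c_1+z+u_1,\ldots,c_m+z+u_m\bigr)\in\C[[z,u]].
\]
This series is nonzero if $P$ is. Give $z^su^\beta$ the weight
$s/S+\sum_i\beta_i/d_i$. The \emph{index} $\ind F$ of a series is the least
weight of a monomial occurring in it, with $\ind0=\infty$. The terms of
that weight are its \emph{initial terms}.

\begin{lemma}[Truncation preserves the initial terms]\label{lem:trunc}
The series $P_c$ has the same initial terms as the polynomial
\[
 G(z,u)=P\bigl(z,\ c_1+\ell_{\le S/d_1}(z)+u_1,\ \ldots,\
                  c_m+\ell_{\le S/d_m}(z)+u_m\bigr).
\]
\end{lemma}

\begin{proof}
One obtains $P_c$ from $G$ by the substitution
\[
 z\mapsto f(z),\qquad u_i\mapsto u_i+z-\ell_{\le S/d_i}(f(z)).
\]
Since $z=\ell(f(z))$, the series added to $u_i$ has order greater than
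$S/d_i$, hence index greater than $1/d_i$. Each variable is thus changed
only by terms of weight strictly greater than its own.
\end{proof}

\section{A B\'ezout lemma for weighted vanishing}\label{sec:bezout}

Let $M$ be a smooth irreducible complex affine variety of dimension
$k\ge1$. Let $W\subset\C[M]$ be a finite-dimensional space that contains
$1$ and generates the algebra $\C[M]$. It embeds $M$ in an affine space,
with the elements of $W$ as the affine-linear functions. For a closed
subvariety $V$, let $I(V)$ be its ideal and let $\deg V$ be the degree of
its projective closure. If $W^n$ is the span of the $n$-fold products, then
by the definition of degree
\begin{equation}\label{eq:hilbert}
 \dim W^n\sim(\deg M)\,n^k/k!.
\end{equation}

Let $\Xi\subset M$ be a set of $K$ points and let $T_1,\ldots,T_k>0$. At each
$\xi\in\Xi$ choose analytic coordinates $\zeta_1,\ldots,\zeta_k$ centered at
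$\xi$. Let $\fa_\xi\subset\C[M]$ be the ideal of functions whose Taylor
series contain only monomials $\zeta^\gamma$ with
$\sum_i\gamma_i/T_i\ge1$. It is primary to the maximal ideal of $\xi$, so
membership in $\fa_\xi+I(V)$ can be tested on Taylor series at $\xi$.

\begin{lemma}[A subvariety of excess multiplicity]\label{lem:bezout}
If $KT_1\cdots T_k>\deg M$, there is an irreducible closed subvariety
$V\subseteq M$ of positive dimension, meeting $\Xi$, such that
\begin{equation}\label{eq:closure}
 Q\in W,\quad Q\in\fa_\xi+I(V)\text{ for all }\xi\in\Xi\cap V
 \quad\Longrightarrow\quad Q|_V=0.
\end{equation}
\end{lemma}

\begin{proof}
For irreducible closed $V\subseteq M$, put
$e(V)=\sum_{\xi\in\Xi\cap V}e(\fa_\xi;\cO_{V,\xi})$. Elements of
$\fa_\xi^n$ contain no monomial with $\sum_i\gamma_i/T_i<n$. The number of
these monomials is at least the volume $n^kT_1\cdots T_k/k!$ of the
corresponding simplex. Hence $e(M)\ge KT_1\cdots T_k>\deg M$.

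Choose $V$ of least dimension with $e(V)>\deg V$. It meets $\Xi$. It is not
a point, since a point has $e\le1$ and degree one. Suppose that $Q$
satisfies the hypothesis of \eqref{eq:closure} and $Q|_V\ne0$. Let
$\sum_jn_jV_j$ be the cycle cut out by $Q$ on $V$. By (A), after discarding
components at infinity,
\[
 \sum_jn_j\deg V_j\le\deg V.
\]
For $\xi\in\Xi\cap V$, put $\cO=\cO_{V,\xi}$ and $\fa=\fa_\xi\cO$. Since
$Q\in\fa$, there is an exact sequence
\[
 \cO/\fa^n\xrightarrow{\ Q\ }\cO/\fa^{n+1}
 \longrightarrow\cO/(\fa^{n+1},Q)\longrightarrow0.
\]
Comparing lengths for large $n$ gives $e(\fa;\cO/(Q))\ge e(\fa;\cO)$. Apply
(B) to $\cO/(Q)$ and sum over $\xi$. We obtain
\[
 \sum_jn_je(V_j)\ge e(V)>\deg V\ge\sum_jn_j\deg V_j.
\]
Some $V_j$ therefore has $e(V_j)>\deg V_j$. As $\dim V_j=\dim V-1$, this
contradicts the choice of $V$.
\end{proof}

\section{A zero estimate with separated degrees}\label{sec:zero}

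\begin{proposition}[Zero estimate]\label{prop:zero}
Let $m\ge1$, let $\theta,\eps>0$ satisfy $\theta+2\eps\le1$, and put
\[
 R=R(m,\eps)=7(m+1)\bigl((m+1)/\eps\bigr)^{m+1}.
\]
Write $d_0=L$, and suppose that
\begin{equation}\label{eq:separation}
 d_{i-1}\ge Rd_i\quad(1\le i\le m),\qquad d_m\ge1/\eps,\qquad S\ge L/\eps.
\end{equation}
Let $P\ne0$ have type $(L;d)$. Suppose that $\ind P_c\ge\theta+2\eps$ for
$K$ points $c\in\C^m$, any two of which differ in every coordinate. Then
\[
 KS\theta^{m+1}\le6(m+1)L.
\]
\end{proposition}

The proof occupies this section, and its hypotheses are in force throughout.

\subsection{The variety, its vector fields, and its degree}

Let $E^\circ$ be $E$ with its three points of order two removed. This is the
affine curve with coordinates $t,v$. Let $\cL(n)$ be the space of regular
functions on $E^\circ$ with poles of order at most $n$ at the removed
points. It has dimension $3n$ for $n\ge1$. Both $t$ and $v$ lie in $\cL(1)$,
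and $\dd/\dd z$ maps $\cL(n)$ into $\cL(n+1)$. Put
\[
 M=E^\circ\times\C^m,\qquad
 W=\operatorname{span}\Bigl\{gX^\alpha:g\in\cL(2L),\
       \sum_{i=1}^m\alpha_i/d_i\le1\Bigr\}.
\]
The space $W$ contains $1,t,v,X_1,\ldots,X_m$, so it generates $\C[M]$.

Number the factors of $M$ by $0,\ldots,m$. For a proper subset $I$ of
$\{0,\ldots,m\}$, an \emph{$I$-slice} $M'$ is obtained by fixing the factors
indexed by $I$. To bound $\dim W^n|_{M'}$, note that a free elliptic factor
contributes at most $6nL$, while $j$ free additive factors contribute
asymptotically $n^j\prod d_i/j!$. By \eqref{eq:hilbert},
\begin{equation}\label{eq:degree}
 \deg M'\le6(m+1)\prod_{i\notin I}d_i.
\end{equation}
The case $I=\varnothing$ bounds $\deg M$.

We use two systems of local analytic coordinates on $M$:
\[
 (X_0,\ldots,X_m)=(z,X_1,\ldots,X_m),\qquad
 (u_0,\ldots,u_m)=(z,X_1-z,\ldots,X_m-z).
\]
Their differentials are algebraic $1$-forms. The coordinate vector fields
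$\partial_i=\partial/\partial u_i$ of the second system are also algebraic.
In the first system they read
\[
 \partial_0=\frac{\partial}{\partial z}
      +\sum_{i=1}^m\frac{\partial}{\partial X_i},\qquad
 \partial_i=\frac{\partial}{\partial X_i}\quad(i\ge1).
\]
For $\gamma\in\N^{m+1}$ put $|\gamma|_d=\sum_{i=0}^m\gamma_i/d_i$. Regard
$P$ as a function on $M$. If $|\gamma|_d\le\eps$, then $\gamma_0\le L$, and
so $\partial^\gamma P\in W$.

\subsection{Common zeros of the derivatives of small order}

\begin{lemma}[A constant additive coordinate]\label{lem:constant}
Suppose that $t$ does not divide $P$. Let $V\subseteq M$ be an irreducible
closed subvariety that meets $\{O\}\times\C^m$. If $\partial^\gamma P$
vanishes on $V$ whenever $|\gamma|_d\le\eps$, then one of
$X_1,\ldots,X_m$ is constant on $V$.
\end{lemma}

\begin{proof}
Suppose that none of them is constant.

\emph{A persistent component.}
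Put $\eps'=\eps/(m+1)$. For $0\le n\le m+1$, let $Z_n$ be the common zero
set of the $\partial^\gamma P$ with $|\gamma|_d\le n\eps'$. Then
\[
 M\supsetneq Z_0\supseteq\cdots\supseteq Z_{m+1}\supseteq V.
\]
The largest dimension of a component of $Z_n$ containing $V$ is
nonincreasing in $n$ and lies in $\{0,\ldots,m\}$. It therefore takes the
same value at some $n$ and at $n+1$. This gives an irreducible
$Z\supseteq V$ that is a component of both $Z_n$ and $Z_{n+1}$. Let
$\cG\subset W$ be the set of derivatives defining $Z_n$. Then
\begin{equation}\label{eq:persist}
 \partial^\gamma Q|_Z=0\qquad(Q\in\cG,\ |\gamma|_d\le\eps').
\end{equation}

\emph{Comparison of two bases.}
Suppose that $(\dd X_i)_{i\in I}$ and $(\dd u_j)_{j\in J}$ both restrict to
bases of the space $\Omega_{\C(Z)/\C}$ of rational $1$-forms on $Z$. We
claim that
\begin{equation}\label{eq:compare}
 \prod_{i\in I}d_i<R\prod_{j\in J}d_j.
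\end{equation}
Choose a smooth point $\xi$ of $Z$ that lies on no other component of $Z_n$
and at which both families are bases of the cotangent space. Near $\xi$,
the variety $Z$ is a graph $u_b=\varphi_b(u_J)$, $b\notin J$. Put
$\zeta_b=u_b-\varphi_b(u_J)$. In the coordinates $(u_J,\zeta)$ we have
$\partial/\partial\zeta_b=\partial_b$. By \eqref{eq:persist}, every
$Q\in\cG$ has an expansion $\sum_\gamma g_\gamma(u_J)\zeta^\gamma$ in which
only exponents with $\sum_b\gamma_b/d_b>\eps'$ occur.

The $I$-slice $M'$ through $\xi$ is transverse to $Z$ and has complementary
dimension. Hence the $\zeta_b$ are local coordinates on $M'$, and $\xi$ is
an isolated common zero of $\cG$ on $M'$. Take $\Xi=\{\xi\}$ and
$T_b=\eps'd_b$ on $M'$. Each $g_\gamma(u_J)$ restricts to a power series in
$\zeta$, so $\cG|_{M'}\subset\fa_\xi$. If $\prod_bT_b>\deg M'$, then
Lemma~\ref{lem:bezout} gives a subvariety of $M'$ of positive dimension
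through $\xi$ on which $\cG$ vanishes. This is impossible, so
\eqref{eq:degree} gives
\[
 \prod_{b\notin J}(\eps'd_b)\le6(m+1)\prod_{i\notin I}d_i.
\]
Passing to complements proves \eqref{eq:compare}.

\emph{The forms $\dd u_1,\ldots,\dd u_m$ are nonzero on $Z$.}
Suppose that $\dd X_j=\dd z$ on $Z$ for some $j\ge1$. Then $\dd t$ is
proportional to $\dd X_j$, so $G(t,X_j)=0$ on $Z$ for some polynomial
$G\ne0$. Locally on $Z$ we have $X_j=z+c$ with $c$ constant, and $X_j$ is
nonconstant. Thus $G(f(z),z+c)=0$ identically in $z$. Translating $z$ by
periods shows that $G(f(z),X)$ has infinitely many roots $X$ for each $z$.
Since $f$ is nonconstant, $G=0$, a contradiction.

\emph{One exchange.}
Call $I$ \emph{admissible} if $0\in I$ or if $\dd z=0$ on $Z$. For such a
set, $(\dd X_i)_{i\in I}$ and $(\dd u_i)_{i\in I}$ have the same span on
$Z$. Choose an admissible $I$ for which they are bases; if $\dd z\ne0$, do
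so by extending $\dd z$ to a basis.

If $I\supseteq\{1,\ldots,m\}$, then $\dim Z\le m$ forces $0\notin I$. In
that case $\dd z=0$ and $\dim Z=m$, so $Z$ is a whole fiber over $E^\circ$.
Since $Z\supseteq V$, it is $\{O\}\times\C^m$. But $P$ vanishes on $Z$,
whereas $P(0,X)\ne0$.

Hence some $j\ge1$ lies outside $I$. Since $\dd u_j\ne0$, there is $i\in I$
such that the forms $\dd u_b$ indexed by $J=(I\setminus\{i\})\cup\{j\}$ are a
basis. Now \eqref{eq:compare} gives $d_i<Rd_j$, and \eqref{eq:separation}
forces $i>j$. In particular $i\ne0$, so $J$ is admissible too. We may
therefore interchange $I$ and $J$ in \eqref{eq:compare}. This gives
$d_j<Rd_i$, contrary to \eqref{eq:separation}.
\end{proof}

\subsection{From many centers to one}

\begin{proof}[Proof of Proposition~\ref{prop:zero}]
Divide $P$ by the largest possible power of $t$. This lowers each index by
at most $L/S\le\eps$. We may thus assume that $t$ does not divide $P$ and
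that the $K$ indices are at least $\theta+\eps$.

Let $\Xi$ consist of the $K$ points $(O,c)$. At $\xi=(O,c)$ use the centered
coordinates $z$ and $u_i=X_i-c_i-z$, with
$T=(\theta S,\theta d_1,\ldots,\theta d_m)$. Then $\fa_\xi$ is the ideal of
functions of index at least $\theta$ at $\xi$. Suppose that
$KS\theta^{m+1}>6(m+1)L$. By \eqref{eq:degree}, Lemma~\ref{lem:bezout} gives
a subvariety $V$ of positive dimension that meets $\Xi$ and satisfies
\eqref{eq:closure}.

Since $S\ge d_0$, the operator $\partial^\gamma$ lowers an index by at most
$|\gamma|_d$. For $|\gamma|_d\le\eps$, the function $\partial^\gamma P$
therefore lies in $W$ and in every $\fa_\xi$, and so vanishes on $V$. By
Lemma~\ref{lem:constant}, some $X_i$ with $i\ge1$ is constant on $V$. The
centers differ in this coordinate, so $V$ contains exactly one of them, say
$\xi=(O,c)$.

Compute with Taylor series at $\xi$, modulo $I(V)$. Since $X_i-c_i\in I(V)$,
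we have $z\equiv-u_i$. Thus $t^L$ is congruent to a multiple of $u_i^L$,
whose weight is $L/d_i\ge\theta$. As $t^L\in W$, property
\eqref{eq:closure} gives $t=0$ on $V$. Hence $z\equiv0$, and
\[
 (X_j-c_j)^{\lfloor d_j\rfloor}\equiv u_j^{\lfloor d_j\rfloor}
 \qquad(1\le j\le m).
\]
The left side lies in $W$, and the right side has weight at least
$1-\eps\ge\theta$. By \eqref{eq:closure} again, $X_j=c_j$ on $V$ for all
$j$. Thus $V$ lies in the finite set $\{t=0,\ X=c\}$, a contradiction.
\end{proof}

\section{A polynomial that is small on the CM grid}\label{sec:small}

\begin{proposition}[Pigeonhole construction]\label{prop:small}
There is $C_0\ge1$, depending only on $\Lambda$ and $\omega$, with the
following property. Let $N\ge1$, $Y\ge3$ and $\nu>0$. For $1\le i\le m$,
let $q_i>1$ and $r_i\in\C$ satisfy $|r_i-\omega|\le q_i^{-\nu}$. Put
\[
 n_Y=\#\Bigl\{(k,\gamma)\in\N\times\N^m:
          k+\nu\sum_i\gamma_i\log q_i<Y\Bigr\}.
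\]
Let $\cP$ be a finite set of polynomials $P$ with $\|P\|\le\cB$, of degree
at most $L$ in $t$ and total degree at most $L$ in $X$. If
$\log\#\cP>3Yn_Y$, then some difference $P$ of two distinct members of $\cP$
satisfies
\begin{equation}\label{eq:small}
 \bigl|[z^su^\beta]P_{\lambda r}\bigr|
 \le2^{m+2}\cB\,q^{\nu\beta}\exp\bigl(C_0LN^2+C_0s-Y\bigr)
\end{equation}
for all $\lambda\in\Gamma_N$ and all $s,\beta$. Here
$q^{\nu\beta}=\prod_iq_i^{\nu\beta_i}$.
\end{proposition}

\begin{proof}
The constants $C_1,C_2,\rho_0$ below depend only on $\Lambda$ and $\omega$.

\emph{Removing the poles.}
The functions $h=-\sigma^3\wp'/2$ and $hf=\sigma^3\wp$ are entire, and
$h(0)=1$. For $w\in\Lambda$ one has
$\sigma(z+w)=\pm e^{\eta_w(z+w/2)}\sigma(z)$, where the quasi-period
$\eta_w$ is additive in $w$ and hence is $O(|w|)$. Apply this formula on a
fundamental parallelogram, and on a disk $|z|\le\rho_0\le1$ where
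$|h|\ge1/2$. It gives
\begin{align}
 |h(z)|,\ |(hf)(z)|&\le e^{C_1(1+|z|^2)}&&(z\in\C),\label{eq:upper}\\
 |h(w+z)|&\ge e^{-C_1(1+|w|^2)}&&(w\in\Lambda,\ |z|\le\rho_0).
 \label{eq:lower}
\end{align}
For $P\in\cP$, the function
\[
 \Phi_P(z,u)=h(z)^LP\bigl(f(z),z+u_1,\ldots,z+u_m\bigr)
\]
is entire. Put $\rho=6(\omega+1)N$. By \eqref{eq:upper}, on the polydisk of
radius $\rho$ we have
\[
 |\Phi_P|\le\cB e^{C_1L(1+\rho^2)}(2\rho)^L\le\cB':=\cB e^{C_2LN^2}.
\]
Thus $\Phi_P=\sum\phi_{k,\gamma}(P)(z/\rho)^k(u/\rho)^\gamma$, where
$\phi_{k,\gamma}$ is linear in $P$ and $|\phi_{k,\gamma}(P)|\le\cB'$.

\emph{The pigeonhole step.}
Cover the disk of radius $\cB'$ by $\lceil2e^Y\rceil^2\le e^{3Y}$ squares of
side $\cB'e^{-Y}$. There are two members of $\cP$ whose coefficients
$\phi_{k,\gamma}$ lie in the same square for each of the $n_Y$ counted
pairs. Their difference $P$ satisfies
\[
 |\phi_{k,\gamma}(P)|\,e^{-k}q^{-\nu\gamma}\le2\cB'e^{-Y}
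 \qquad\text{for all }(k,\gamma).
\]
For a counted pair this follows from the choice of $P$. For any other pair
it follows from $e^{-k}q^{-\nu\gamma}\le e^{-Y}$. Summing $m+1$ geometric
series gives
\begin{equation}\label{eq:thin}
 |\Phi_P(z,u)|\le2^{m+2}\cB'e^{-Y}\qquad\text{for }
 |z|\le\frac{\rho}{2e},\quad|u_i|\le\frac\rho2\,q_i^{-\nu}.
\end{equation}

\emph{Moving to the centers.}
Let $\lambda\in\Gamma_N$. Since $\lambda\omega$ is a period of $f$,
\[
 P_{\lambda r}(z,u)=h(\lambda\omega+z)^{-L}\,
 \Phi_P\bigl(\lambda\omega+z,\ (\lambda(r_i-\omega)+u_i)_i\bigr).
\]
If $|z|\le\rho_0$ and $|u_i|\le q_i^{-\nu}$, the argument of $\Phi_P$ lies in
the region of \eqref{eq:thin}. Bound the first factor by \eqref{eq:lower}.
Cauchy's inequality on this small polydisk gives \eqref{eq:small}.
\end{proof}

\section{Choice of parameters and the exponent two}\label{sec:conclusion}

We first absorb the denominators of $\ell$ into the approximations.

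\begin{lemma}[Divisible denominators]\label{lem:divisible}
Let $\nu_0>\nu>0$, and suppose that $\omega$ does not admit the exponent
$\nu_0$. If $0<\delta\le(1-\nu/\nu_0)/2$, there are integer pairs $(p,q)$
with arbitrarily large $q$ such that $|\omega-p/q|\le q^{-\nu}$ and every
positive integer $k\le\delta\log q$ divides $q$.
\end{lemma}

\begin{proof}
Take $|\omega-p'/q'|\le(q')^{-\nu_0}$ with $q'$ large, and put
$q_*=(q')^{\nu_0/\nu}$. Multiply $p'$ and $q'$ by
$\lcm(1,\ldots,\lfloor\delta\log q_*\rfloor)$ to obtain $p$ and $q$. By (C),
$q\le q'q_*^{2\delta}\le q_*$. This gives the divisibility, and the error is
at most $q_*^{-\nu}\le q^{-\nu}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:cm}]
Suppose that $\omega$ does not admit some exponent $\nu_0>2$, and fix $\nu$
with $2<\nu<\nu_0$.

\emph{The constants.}
Choose $a$ with $1/(\nu-1)<a<1$. Then
\[
 1+(\nu-1)a^2-\nu a=(1-a)\bigl(1-(\nu-1)a\bigr)<0.
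\]
We can therefore choose $\theta>a^2$ and $\eps>0$ with $\theta+2\eps\le1$
and
\begin{equation}\label{eq:gap}
 1+3\eps+(\nu-1)(\theta+2\eps)-\nu a<0.
\end{equation}
Fix $\delta>0$ as in Lemma~\ref{lem:divisible}, with $C_0\delta\le\eps$. For
an integer $m\ge1$ put
\[
 \tau=\frac{4\nu^2a^m}{\eps},\qquad
 N=\Bigl(\frac{\eps}{C_0\tau}\Bigr)^{1/2},\qquad K=\#\Gamma_N.
\]
By \eqref{eq:grid}, for large $m$ the ratio $K/\tau$ is at least a fixed
positive multiple of $a^{-2m}$. Since $\theta>a^2$, we can fix $m$ so large
that
\begin{equation}\label{eq:m}
 N\ge1,\qquad\tau\le\eps\delta,\qquad K\delta\theta^{m+1}>6(m+1)\tau.
\end{equation}

\emph{The approximations.}
Let $R=R(m,\eps)$. Choose successively $m$ pairs $(p_i,q_i)$ from
Lemma~\ref{lem:divisible}, with
\[
 r_i=p_i/q_i\ne0,\qquad\log q_1\ge R/\tau,\qquad\log q_{i+1}\ge R\log q_i.
\]
Any two of the $K$ points $\lambda r$, $\lambda\in\Gamma_N$, differ in every
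coordinate. All these data now stay fixed while the integer $L$ tends to
infinity. Put
\[
 H=L/\tau,\qquad S=\delta H,\qquad d_i=H/\log q_i,\qquad Y=\nu aH.
\]
Conditions \eqref{eq:separation} hold for large $L$.

\emph{The polynomial.}
Let $\cP$ consist of all the polynomials
\[
 \sum_{k\le L}\ \sum_{q^\alpha\le e^H}n_{k,\alpha}\,
 t^k(q_1X_1)^{\alpha_1}\cdots(q_mX_m)^{\alpha_m},
 \qquad n_{k,\alpha}\in\Z\cap[0,e^{\eps H}].
\]
They have type $(L;d)$, total degree at most $d_1\le L$ in $X$, and norm at
most $\cB=e^{(1+\eps+o(1))H}$. The number $\mathcal N(H)$ of
$\alpha\in\N^m$ with $q^\alpha\le e^H$ is asymptotic to a positive constant
times $H^m$. Hence
\begin{align*}
 \log\#\cP&\ge\eps HL\,\mathcal N(H)=4\nu^2a^mH^2\mathcal N(H),\\
 3Yn_Y&\le3Y(Y+1)\,\mathcal N(aH)=(3+o(1))\,\nu^2a^{m+2}H^2\mathcal N(H).
\end{align*}
For large $L$, Proposition~\ref{prop:small} gives a nonzero
$P\in\Z[t,q_1X_1,\ldots,q_mX_m]$ of type $(L;d)$ satisfying
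\eqref{eq:small}.

\emph{Vanishing at the centers.}
Suppose that $\ind P_{\lambda r}<\theta+2\eps$ for some
$\lambda\in\Gamma_N$, and let $\kappa z^su^\beta$ be an initial term. Then
\[
 \kappa\ne0,\qquad s\le\delta H,\qquad q^\beta\le e^{(\theta+2\eps)H}.
\]
Since $S/d_i=\delta\log q_i$, Lemmas~\ref{lem:log} and \ref{lem:divisible}
show that $q_i\ell_{\le S/d_i}$ has integer coefficients. Also
$q_i\lambda r_i\in\fo$. The polynomial $G$ of Lemma~\ref{lem:trunc}
therefore lies in $\fo[z,q_1u_1,\ldots,q_mu_m]$. Thus $\kappa q^{-\beta}$ is
a nonzero element of $\fo$. Using \eqref{eq:small}, with $C_0LN^2=\eps H$ and
$C_0s\le\eps H$, we find
\[
 0\le\frac{\log|\kappa q^{-\beta}|}{H}
  \le1+3\eps+(\nu-1)(\theta+2\eps)-\nu a+o(1).
\]
For large $L$ this contradicts \eqref{eq:gap}.

Consequently $\ind P_{\lambda r}\ge\theta+2\eps$ for every
$\lambda\in\Gamma_N$. Proposition~\ref{prop:zero} now gives
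$K\delta\theta^{m+1}\le6(m+1)\tau$, contrary to \eqref{eq:m}.
\end{proof}

\begin{remark}[The role of complex multiplication]
Without complex multiplication one has $\fo=\Z$, and the only change is that
\eqref{eq:grid} weakens to $\#\Gamma_N\ge N$. Then \eqref{eq:m} can be met
whenever $\theta>a^{3/2}$. The function $1+(\nu-1)a^{3/2}-\nu a$ vanishes at
$a=1$ with derivative $(\nu-3)/2$, so \eqref{eq:gap} can be met whenever
$\nu>3$. The same proof thus gives $\mu(\omega)\le3$ for every nonzero real
period of any pair $(E,\eta)$ defined over $\Q$.
\end{remark}

\part{Powers of a real CM period}\label{part:powers}

\section{Parameters for one additive variable}\label{sec:powerparams}

We use Propositions~\ref{prop:zero} and \ref{prop:small} with $m=1$. The
parameters of Section~\ref{sec:conclusion} are discarded. Fix
$\rho_1\in(0,1]$ with $\sum_k|b_k|\rho_1^k/k\le1$, and put
\[
 b=\max\{6000,\ 10^9C_0/c_0\}.
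\]
For $n\ge1$ set
\[
 \nu=C_3n\lceil\log(2n)\rceil,\qquad
 N=\Bigl(\frac{\nu}{2000C_0}\Bigr)^{1/2},\qquad
 \theta=\eps=\frac1{3\nu}.
\]
Since $\log\nu\le\log C_3+2\lceil\log(2n)\rceil$, we can choose $C_3$,
independently of $n$, so that $N\ge1$ and
\begin{equation}\label{eq:nu}
 \frac{nb}{\nu}\bigl(2+2\log\nu+\log(1/\rho_1)+C_0\bigr)\le\frac12.
\end{equation}
We shall show that $\omega^n$ admits the exponent $\nu+1$. After the
rescaling of Section~\ref{sec:setup}, this proves
Theorem~\ref{main:powers} with $C=C_3+2$.

\section{Denominators, the norm, and the contradiction}

\begin{lemma}[Clearing under a bound on the total order]\label{lem:clear}
Let $S,d>0$ and $\nu\ge1$. There is a positive integer $D$ with
$\log D\le2(S/\nu)(1+\log\nu)$ that is divisible by every product
$k_1\cdots k_j$ of positive integers satisfying
\[
 j\le d,\qquad k_i\le S/d,\qquad k_1+\cdots+k_j\le S/\nu.
\]
\end{lemma}

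\begin{proof}
Arrange the $k_i$ in decreasing order. Then $k_i\le\psi(i)$, where
$\psi(x)=\min\{S/d,S/(\nu x)\}$. Take
$D=\prod_{1\le i\le d}\lcm(1,\ldots,\lfloor\psi(i)\rfloor)$, an empty least
common multiple being one. Since $\psi$ is nonincreasing, (C) gives
$\log D\le2\int_0^d\psi(x)\,\dd x=2(S/\nu)(1+\log\nu)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:powers}]
Suppose that $|\omega^n-p/q|\le q^{-\nu-1}$ has solutions with arbitrarily
large $q$. Fix one with $q$ so large that $p>0$ and
\[
 q\ge\omega^{1-n},\qquad\log q\ge\nu R(1,\eps),\qquad
 \log q\ge2n\log\bigl(N(\omega+1)+2\bigr).
\]
The positive root $r=(p/q)^{1/n}$ satisfies
$|r-\omega|\le\omega^{1-n}|r^n-\omega^n|\le q^{-\nu}$. Let $\KK$ be the
fraction field of $\fo$, and put $g=[\KK(r):\KK]\le n$. Let the integer $L$
tend to infinity, with
\[
 H=\nu L/2000,\qquad S=bH,\qquad d=d_1=H/\log q,\qquad Y=8H.
\]
Conditions \eqref{eq:separation} hold for large $L$.

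\emph{A small nonzero coefficient.}
Let $\cP$ consist of the polynomials of type $(L;d)$ whose coefficients have
the form $\sum_{0\le j<g}n_j(qr)^j$, with $n_j\in\Z\cap[0,e^{H/g}]$. These
sums are distinct algebraic integers, and there are at least $e^H$ of them.
Each member of $\cP$, and each of its conjugates over $\KK$, has norm
$\|\cdot\|$ at most $e^{H/g+o(H)}$. Moreover
\[
 \log\#\cP\ge HLd=2000H^2d/\nu,\qquad
 3Yn_Y\le(1536+o(1))H^2d/\nu.
\]
Let $P\ne0$ be given by Proposition~\ref{prop:small}. By \eqref{eq:grid} and
the choice of $b$,
\[
 \#\Gamma_N\cdot S\theta^2\ge\frac{c_0bH}{18000C_0\nu}
 >\frac{24000H}{\nu}=12L.
\]
Proposition~\ref{prop:zero} therefore gives $\lambda\in\Gamma_N$ with
$\ind P_{\lambda r}<1/\nu$. An initial term $\kappa z^su^\beta$ of this
series has $\kappa\ne0$, $s<S/\nu$ and $q^{\nu\beta}<e^H$. We have
$C_0LN^2=H$, and $C_0s\le H$ by \eqref{eq:nu}. So \eqref{eq:small} gives
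\begin{equation}\label{eq:powerupper}
 \log|\kappa|\le-4H+o(H).
\end{equation}

\emph{The norm inequality.}
By Lemma~\ref{lem:trunc},
\[
 \kappa=[z^su^\beta]\,P\bigl(z,\lambda r+\ell_{\le S/d}(z)+u\bigr).
\]
Let $\iota$ run over the $g$ embeddings of $\KK(r)$ in $\C$ that fix $\KK$.
Both $q^{1/n}$ and $q^{1/n}\iota(r)$ are algebraic integers. By
Lemmas~\ref{lem:log} and \ref{lem:clear}, so is
$Dq^{\lfloor d\rfloor/n}\iota(\kappa)$. Since $g\le n$, the number
$D^nq^{\lfloor d\rfloor}\prod_\iota\iota(\kappa)$ is a nonzero integer of
$\KK$, and hence has modulus at least one.

Every conjugate of $r$ has modulus $r\le\omega+1$. Cauchy's inequality on
$|z|=\rho_1$, $|u|=1$ gives
\[
 |\iota(\kappa)|\le e^{H/g+o(H)}\bigl(N(\omega+1)+2\bigr)^d\rho_1^{-s}.
\]
Use this bound for the $g-1$ embeddings other than the identity. By
\eqref{eq:nu} and the choice of $q$,
\begin{align*}
 \log|\kappa|&\ge-2H-n\log D-ns\log(1/\rho_1)
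          -nd\log\bigl(N(\omega+1)+2\bigr)-o(H)\\
 &\ge-3H-o(H).
\end{align*}
For large $L$ this contradicts \eqref{eq:powerupper}.
\end{proof}

\section{Order of choices and dependencies}

In the proof of Theorem~\ref{main:cm}, the data are chosen in the order
\[
 (c_0,C_0);\quad(\nu,a,\theta,\eps,\delta);\quad(m,\tau,N);\quad
 (p_1,q_1),\ldots,(p_m,q_m);\quad L;\quad P.
\]
In the proof of Theorem~\ref{main:powers}, the order is
\[
 (c_0,C_0,\rho_1,b,C_3);\quad(n,\nu,N);\quad(p,q);\quad L;\quad P.
\]
These orders are permitted because $C_0$ depends only on $\Lambda$ and
$\omega$, and $R$ only on $m$ and $\eps$. Every asymptotic error term in the
two proofs refers to $L\to\infty$ with the earlier data fixed, and is uniform
in $P$, $\lambda$, $s$ and $\beta$. The proof of Theorem~\ref{main:cm} uses
$m$ hypothetical approximations, so it gives no effective threshold for $q$.

\section*{Acknowledgments and provenance}
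Theorem~\ref{main:cm} and the lemniscate case of Theorem~\ref{main:powers}
are due to G.~V. and D.~V. Chudnovsky \cite{CC}, and the separated-weight
method is due to OpenAI \cite{openai}. Section~\ref{sec:intro} lists the
ideas taken from these and other sources. The contribution here is the
route through Propositions~\ref{prop:zero} and \ref{prop:small}. The Lean
development reported in \cite{CC} concerns the determinant proof; the
present argument has not been formalized.

\end{document}
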